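\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\R}{\mathbb{R}}

\title{The Second-Order Value of Mean-Payoff Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, two players bid in each turn for the right to move a token on a weighted graph. Avni, Henzinger, and Chonev proved that under Richman bidding, the mean-payoff value $c$ of a strongly-connected game is the value of the corresponding random-turn game, whatever the budgets are. This determines the accumulated weight $E_n$ up to $o(n)$. We determine the next term, for every strongly-connected game. It is governed by two rational numbers $\sigma_-^2$ and $\sigma_+^2$, which are positive unless all cycles have the same mean. For infinite duration, we prove an exact criterion: for non-decreasing $\psi\ge1$, the maximizer can guarantee $E_n\ge cn-\sigma_-\sqrt n\,\psi(n)$ for all large $n$ if and only if $\int^\infty\psi(t)e^{-\psi(t)^2/2}\,dt/t$ converges. For finite duration, the budget does matter: with budget $B$, the optimal guarantee is $cn+\Psi^{-1}(B)\sqrt n+O(n^{1/6})$, where $\Psi$ is the two-piece normal distribution function with scales $\sigma_-$ and $\sigma_+$. The exponent $1/6$ is optimal. We also find the value for exponentially small budgets.
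\end{abstract}

\section{Introduction}
In a game on a graph, two players steer a token along the edges, and the resulting path decides the outcome. In a \emph{bidding game}, every move is put up for auction. We consider \emph{Richman bidding} \cite{LLPU96,LLPSU99}: the two budgets total $1$, the bids are simultaneous, and whoever bids more hands the bid to the opponent and picks the next vertex. In a \emph{mean-payoff} game the vertices carry weights. The \emph{energy} $E_n$ is the weight collected in the first $n$ turns. One player, Max, wants it to be large, and the other, Min, wants it to be small.

The main theorem of Avni, Henzinger, and Chonev \cite{AHC19} solves these games on strongly-connected graphs. Let $c$ be the value of the \emph{random-turn game}, in which a fair coin replaces the auction. With any positive budget, Min can guarantee $\liminf E_n/n\le c$, and Max can guarantee $\liminf E_n/n\ge c-\epsilon$ for any given $\epsilon>0$. This is a law of large numbers. It does not say how far behind $cn$ Max can be pushed, or what he gains from a larger budget. The two known explicit strategies \cite{AHC19,AJZ21} are $\epsilon$-optimal, that is, their guarantee allows a deficit of $\epsilon n$ (see \cite{AAE26} for a recent account). We answer both questions.

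\begin{example}\label{ex:loops}
Take two vertices with weights $1$ and $-1$, and all four edges. Here $c=0$. With any positive budget, Max can guarantee that
\[E_n\ge-\sqrt{n\,(2\log\log n+\gamma\log\log\log n)}\quad\text{for all large }n\]
when $\gamma>3$. When $\gamma\le3$, Min can violate this bound infinitely often, again with any positive budget. If the game lasts $n$ turns, the budget that Max needs in order to reach a given energy is a binomial tail, so his optimal guarantee is about $\sqrt n$ times a normal quantile of his budget.\hfill$\triangleleft$
\end{example}

This example is a random walk in disguise. In general, the players have several optimal moves, and these lead to fluctuations of different sizes. We attach two \emph{variances} $\sigma_-^2$ and $\sigma_+^2$ to a game. The first arises when Max tries to keep the fluctuations small, and the second when he tries to make them large. Both are rational, and comparing them with a given number is in NP and coNP.

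Our main result (Theorem~\ref{thm:infinite}) is an integral test that decides, for every non-decreasing function $\psi\ge1$, whether Max can eventually keep $E_n$ above $cn-\sigma_-\sqrt n\,\psi(n)$. In particular, he has an explicit strategy that attains the payoff $c$ exactly, and for every budget in $(0,1)$ the optimal value of
\[\liminf_{n\to\infty}\frac{E_n-cn}{\sqrt{2n\log\log n}}\]
is $-\sigma_-$. Threshold budgets for these finer objectives on arbitrary graphs follow.

Our second result (Theorem~\ref{thm:finite}) shows where the budget enters. In $n$ turns and with budget $B$, the optimal guarantee of Max is $cn+\Psi^{-1}(B)\sqrt n+O(n^{1/6})$. The distribution $\Psi$ is glued from two half-normal pieces with scales $\sigma_-$ and $\sigma_+$. Thus the budget that Max needs to reach energy $cn$ tends to $\sigma_-/(\sigma_-+\sigma_+)$, which need not be $1/2$. One might expect a bounded error term, as for a random walk. We show that this fails, and that $n^{1/6}$ is optimal for the following game.

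\begin{example}\label{ex:H}
The game $\HH$ has two \emph{sides}, $a=\{a_2,a_{-2}\}$ and $b=\{b_3,b_{-3},b_{-1}\}$, where each subscript is the weight of the vertex. The neighbors of every vertex on side $a$ are $a_2,a_{-2},b_{-1}$. The neighbors of every vertex on side $b$ are $b_3,b_{-3},a_{-2}$. The value is $0$, and the energy moves in steps of $\pm2$ on side $a$ and $\pm3$ on side $b$. Min can change sides by conceding one unit of energy, which is less than it costs Max. She prefers side $b$ when Max is ahead and side $a$ when he is behind. As a result $\sigma_-=3$ and $\sigma_+=2$, and the budget Max needs to guarantee $E_n\ge0$ tends to $3/5$. Since each change has a price, Min must sometimes stay on the wrong side. This causes the term of order $n^{1/6}$.\hfill$\triangleleft$
\end{example}

The strategies in \cite{AHC19} are built from a \emph{potential}, which measures the importance of moving at each vertex. Potentials are not unique, even up to a constant, and an arbitrary one does not reveal the variances. We select a suitable potential for each variance and add a second-order correction to it. The two selected potentials may differ, so our finite-duration strategy alternates between them.

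\paragraph*{Results on other bidding mechanisms}
The theorem of \cite{AHC19} has been extended to poorman \cite{AHI18}, taxman \cite{AHZ19}, and all-pay bidding \cite{AJZ21}. Richman games that also have turn-based vertices are studied in \cite{AHGKM26}. For mean-payoff objectives, these works concern the first-order term. To our knowledge, the second-order term of Richman games has not been determined before.

\paragraph*{Further related work}
We use several ideas from probability and control. The integral test is the one of Kolmogorov, Petrowsky, Erd\H{o}s, and Feller; see \cite{JJS75} for martingales. Sasai, Miyabe, and Takemura \cite{SMT19} prove it with betting strategies, which essentially covers Example~\ref{ex:loops}. Our Max strategy is a mixture in the sense of \cite{RS70}, and we take its weights from \cite{SMT19}. Optimizing the variance among the optimal policies of a Markov decision process goes back to Mandl \cite{Man71}, and limit theorems for a fixed policy can be found in \cite{SCM24}. The two-piece normal law comes from oscillating Brownian motion \cite{KW78}. It arises when a single player controls the variance and switching is free \cite{McN83,CEZ23}. Cube-root scaling under switching costs is familiar in economics \cite{Dix91}. In our setting there are two players, the variance can only be influenced through a graph, and optimal play may split this graph into several recurrent classes.

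\section{Preliminaries}
A game $\G$ consists of a finite set $V$ of vertices, a non-empty set $N(v)\subseteq V$ of \emph{neighbors} for each $v\in V$, and weights $w:V\to\mathbb{Q}$. We put $W=\max_v|w(v)|$. The energy of a path $v_0,\dots,v_n$ is $E_n=\sum_{i<n}w(v_i)$. We write $-\G$ for the game with weights $-w$; passing to it exchanges the roles of the players. A \emph{BSCC} is a strongly-connected component that no edge leaves. Logarithms are natural.

\paragraph{Bidding for moving}
Max starts with a budget $B$ and Min with $1-B$. In each turn, each player names a bid that is at most his or her budget. The higher bidder transfers the bid to the opponent and moves the token to a neighbor. Ties are broken arbitrarily. A \emph{strategy} maps each history to a bid and a neighbor. It \emph{guarantees} a property if every play that is consistent with it has the property. All bidding strategies in this paper are deterministic.

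\paragraph{Reserves}
For $f:V\to\R$, let
\[\Av f(v)=\tfrac12\Big(\max_{v'\in N(v)}f(v')+\min_{v'\in N(v)}f(v')\Big).\]
For a function $\beta$ on finite paths, define $\Av\beta(\eta)$ in the same way from the values $\beta(\eta v')$ on the one-step extensions of $\eta$. The operator $\Av$ is monotone, and it commutes with adding a constant and with multiplying by a real number. We call $\beta$ a \emph{reserve} if $\beta\ge0$ and $\beta\ge\Av\beta$. The following is the basic argument of \cite{LLPU96,LLPSU99}. It applies to either player and to any stretch of turns.

\begin{lemma}\label{lem:reserve}
A player whose budget exceeds a reserve $\beta$ can keep the budget strictly above $\beta$. In particular, the player guarantees $\beta<1$.
\end{lemma}
\begin{proof}
Let $x\le y$ be the least and greatest values of $\beta$ on the extensions of the current path. The budget exceeds $(x+y)/2$, so it is legal to bid $(y-x)/2$ and to choose an extension with value $x$. After a win the budget exceeds $x$. After a loss it exceeds $y$.
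\end{proof}

\paragraph{Threshold budgets}
A number is the \emph{threshold budget} of an objective of Max if he can guarantee the objective with any larger budget, and Min can guarantee its failure when his budget is smaller. Define $\Th_0(v,k)=1$ for $k>0$ and $\Th_0(v,k)=0$ for $k\le0$, and let
\begin{equation}\label{eq:rec}
\Th_n(v,k)=\Av\big[\Th_{n-1}(\,\cdot\,,k-w(v))\big](v).
\end{equation}
Lemma~\ref{lem:reserve}, applied to $\Th$ and to $1-\Th$, shows that $\Th_n(v,k)$ is the threshold budget for $E_n\ge k$ from $v$. We write $\val_n(v,B)$ for the supremum of those $k$ for which Max can guarantee $E_n\ge k$ from $v$ with budget $B$.

\paragraph{Random-turn games}
In $\RT(\G)$, a fair coin decides in each turn who moves. For strongly-connected $\G$, we denote the mean-payoff value of $\RT(\G)$ by $c$. By the standard verification argument, if $u+c'=w+\Av u$ for some $u:V\to\R$ and $c'\in\R$, then $c'=c$. We also use the following known result.

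\begin{theorem}[\cite{LLPU96,LLPSU99,AHC19}]\label{thm:reach}
Label each BSCC of a game $\G$ as good or bad, and let $p(v)$ be the value of $\RT(\G)$ from $v$ when Max's goal is to reach a good BSCC. If $B>1-p(v)$, then Max can force the token into a good BSCC and retain a positive budget. If $B<1-p(v)$, then Min can do the same with a bad BSCC.
\end{theorem}

A strongly-connected game is \emph{degenerate} if all its cycles have the same mean weight. In that case $E_n-cn$ is bounded over all paths, and there is no second-order term to find.

\section{The Variances of a Bidding Game}
In this section $\G$ is strongly-connected. As in \cite{AHC19}, a \emph{potential} is a function $u$ with $u+c=w+\Av u$, and the \emph{strength} of $v$ is $\St(v)=\frac12(\max_{N(v)}u-\min_{N(v)}u)$. Let $N^+(v)$ and $N^-(v)$ be the sets of neighbors of $v$ that maximize and minimize $u$, respectively.

\begin{definition}\label{def:pair}({\bf Pairs and variances})
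Let $u$ be a potential and let $q:V\to\R$. We call $(u,q)$ a \emph{lower pair} with \emph{variance} $\sigma^2$ if for every $v$,
\[q(v)+\sigma^2=\St(v)^2+\tfrac12\Big(\min_{N^+(v)}q+\max_{N^-(v)}q\Big).\]
An \emph{upper pair} is defined with $\max_{N^+(v)}q+\min_{N^-(v)}q$ in the parentheses.
\end{definition}

Given a pair, we fix neighbors $v^+\in N^+(v)$ and $v^-\in N^-(v)$ that attain the two extrema. Then
\begin{equation}\label{eq:pair}
w(v)-c+u(v^\pm)=u(v)\pm\St(v),\qquad q(v)+\sigma^2=\St(v)^2+\tfrac12\big(q(v^+)+q(v^-)\big).
\end{equation}
The variance of a lower pair is the value of a stochastic game in which Max is confined to $N^+$, Min is confined to $N^-$, and Max minimizes the long-run average of $\St^2$. The definition requires this value to be the same at all vertices. Note that $(u,q)$ is an upper pair of $\G$ iff $(-u,q)$ is a lower pair of $-\G$.

\begin{example}\label{ex:Hpairs}
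In $\HH$, let $u=w$ on side $a$ and $u=w+\delta$ on side $b$. This is a potential for every $\delta\in[-1,1]$, with strength $2$ on side $a$ and $3$ on side $b$. For $\delta=-1$, taking $q=-10$ on $a$ and $q=0$ on $b$ gives a lower pair with variance $9$. For $\delta=1$, taking $q=0$ on $a$ and $q=10$ on $b$ gives an upper pair with variance $4$. For $-1<\delta<1$, the sets $N^\pm$ do not connect the sides, and $u$ belongs to no pair.\hfill$\triangleleft$
\end{example}

To find pairs, we start from the eigenvalue problem of risk-sensitive control \cite{HM72,GG04}.

\begin{lemma}\label{lem:eigen}
For every $\theta>0$ there are $c_\theta\in[-W,W]$ and $u_\theta:V\to[0,2^{|V|+2}W]$ such that $h=e^{\theta u_\theta}$ satisfies $e^{\theta c_\theta}h=e^{\theta w}\Av h$.
\end{lemma}
\begin{proof}
The map $h\mapsto e^{\theta w}\Av h$, followed by normalization, is a continuous self-map of the probability simplex on $V$. Brouwer's theorem gives an eigenvector $h\ge0$ with a positive eigenvalue $e^{\theta c_\theta}$. The zero set of $h$ is closed under taking neighbors, so it is empty. Evaluating the equation at a maximum and at a minimum of $h$ gives $|c_\theta|\le W$. Scale $h$ so that $\min u_\theta=0$. Taking logarithms, we get
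\begin{equation}\label{eq:cosh}
u_\theta(v)+c_\theta=w(v)+\Av u_\theta(v)+\theta^{-1}\log\cosh\big(\theta\,\St_\theta(v)\big),
\end{equation}
where $\St_\theta(v)=\frac12(\max_{N(v)}u_\theta-\min_{N(v)}u_\theta)$. Hence $u_\theta(v')\le2\Av u_\theta(v)\le2u_\theta(v)+4W$ for $v'\in N(v)$. The bound on $u_\theta$ follows by walking from a vertex at which it vanishes.
\end{proof}

\begin{lemma}\label{lem:pair}
There are a lower pair and an upper pair. If $\G$ is not degenerate, every pair has positive variance.
\end{lemma}
\begin{proof}
By symmetry, it suffices to find an upper pair. Let $\theta\to0$ along a sequence on which $u_\theta$ and $c_\theta$ converge, and on which, for every $v$, fixed neighbors $v^+$ and $v^-$ maximize and minimize $u_\theta$ on $N(v)$. By \eqref{eq:cosh}, $c_\theta$ tends to $c$ and $u_\theta$ tends to a potential $u$, with $v^\pm\in N^\pm(v)$. Put $q_\theta=2(u_\theta-u)/\theta$ and $s_\theta=2(c_\theta-c)/\theta$. Subtracting the equation of $u$ from \eqref{eq:cosh} gives
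\[q_\theta(v)+s_\theta-\tfrac12\big(q_\theta(v^+)+q_\theta(v^-)\big)=2\theta^{-2}\log\cosh\big(\theta\,\St_\theta(v)\big)\longrightarrow\St(v)^2.\]
Since $u$ is constant on $N^+(v)$ and on $N^-(v)$, the point $(q_\theta,s_\theta)$ lies in the polyhedral cone
\[\{(q,s):\ q(v^+)\ge q\text{ on }N^+(v)\text{ and }q(v^-)\le q\text{ on }N^-(v),\text{ for all }v\}.\]
The left-hand side above is linear in $(q_\theta,s_\theta)$, and a linear image of a polyhedral cone is closed. So some $(q,s)$ in the cone is mapped exactly to $\St^2$. Then $(u,q)$ is an upper pair with variance $s$.

Now consider any pair with variance at most $0$. If $v$ minimizes $q$, the defining equation forces $\St(v)=0$. Then $N^+(v)=N^-(v)=N(v)$, and the equation also forces every neighbor of $v$ to minimize $q$. By strong connectivity, $\St\equiv0$. Thus $w(v)-c=u(v)-u(v')$ on every edge, and $\G$ is degenerate.
\end{proof}

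We fix a lower pair and an upper pair, and denote their variances by $\sigma_-^2$ and $\sigma_+^2$. Theorem~\ref{thm:infinite} below is proved for an arbitrary choice, and it determines $\sigma_\pm$. Hence the variances depend only on $\G$.

\section{Infinite-Duration Games}
For a continuous non-decreasing function $\psi:[1,\infty)\to[1,\infty)$, let
\[I(\psi)=\int_1^\infty\psi(t)\,e^{-\psi(t)^2/2}\,\frac{dt}{t}.\]

\begin{theorem}\label{thm:infinite}
Let $\G$ be strongly-connected and non-degenerate, and let $Y_n=E_n-cn+\sigma_-\sqrt n\,\psi(n)$. The following hold from every vertex.
\begin{enumerate}
\item If $I(\psi)<\infty$, then with any positive budget Max can guarantee $Y_n\to+\infty$.
\item If $I(\psi)=\infty$, then with any positive budget Min can guarantee $\liminf Y_n=-\infty$.
\end{enumerate}
The same holds for $Y_n=cn-E_n+\sigma_+\sqrt n\,\psi(n)$ with the players exchanged.
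\end{theorem}

The last sentence follows by passing to $-\G$. If $\psi(t)^2=2\log\log t+\gamma\log\log\log t$ for large $t$, then $I(\psi)$ is finite exactly when $\gamma>3$, which gives the claims in the introduction. Before proving the theorem, we derive its consequence for arbitrary graphs.

\begin{theorem}\label{thm:general}
Let $\G$ be any game, let $x\in\R$, and let $\varphi$ be continuous and non-decreasing with $\varphi(n)\to\infty$ and $\varphi(n)=o(\sqrt n)$. Call a BSCC $S$ good if $c(S)>x$, or if $c(S)=x$ and either $S$ is degenerate or $I(\max\{1,\varphi/\sigma_-(S)\})<\infty$. Then the objective ``$E_n\ge xn-\sqrt n\,\varphi(n)$ for all large $n$'' has threshold budget $1-p(v)$, with $p$ as in Theorem~\ref{thm:reach}.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:infinite}, in a BSCC $S$ and with any positive budget, Max can guarantee $E_n\ge c(S)n-o(n)$ and Min can guarantee $E_n\le c(S)n+o(n)$. This settles the case $c(S)\ne x$, and the two parts of the theorem settle the case $c(S)=x$. Entering $S$ after $n_0$ turns changes nothing: in Part~1 Max can restart the clock, as $\sqrt n\,\varphi(n)$ is increasing, and we prove Part~2 for an arbitrary starting time and energy. So Max wins in the good BSCCs and Min in the others, and Theorem~\ref{thm:reach} applies.
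\end{proof}

In the next two subsections we subtract $c$ from all weights, so that $c=0$. We work with the lower pair $(u,q)$ and write $\sigma=\sigma_-$.

\subsection{An optimal Min strategy}
We begin in the random-turn game. Max may raise or lower the variance, and he may also leave $N^+$. The point of the next lemma is that every way of lowering the variance below $\sigma^2$ costs him more than it saves. We use Kolmogorov's test \cite{IM65}: if $Z$ is a standard Brownian motion and $I(\chi)=\infty$, then almost surely $Z(t)<-\sqrt t\,\chi(t)$ for arbitrarily large $t$.

\begin{lemma}\label{lem:as}
Let $I(\psi)=\infty$, and start $\RT(\G)$ at any vertex, time $n_0$, and energy. If Min always moves from $v$ to $v^-$, then against every deterministic Max strategy, $\liminf Y_n=-\infty$ almost surely.
\end{lemma}
\begin{proof}
All estimates hold almost surely as $n\to\infty$, and sums range over $n_0\le i<n$. Let $\varepsilon_i=1$ if Max wins the toss at time $i$, and $\varepsilon_i=-1$ otherwise. Max's \emph{loss} is $\ell_i=u(v_i^+)-u(v_{i+1})\ge0$ if $\varepsilon_i=1$, and $\ell_i=0$ otherwise. Put
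\[M_n=\sum\varepsilon_i\St(v_i),\qquad L_n=\sum\ell_i,\qquad S_n=\sum\St(v_i)^2.\]
By \eqref{eq:pair}, $w(v_i)+u(v_{i+1})-u(v_i)=\varepsilon_i\St(v_i)-\ell_i$. Therefore
\begin{equation}\label{eq:EML}
E_n=M_n-L_n+O(1).
\end{equation}
There is a constant $K$ such that $q(v_{i+1})+K\ell_i\ge q(v_i^+)$ whenever $\varepsilon_i=1$. For $\ell_i=0$ this is the choice of $v_i^+$, and otherwise $\ell_i$ is bounded away from $0$. So in every turn,
\[q(v_{i+1})+K\ell_i\ge q(v_i)+\sigma^2-\St(v_i)^2+\tfrac12\varepsilon_i\big(q(v_i^+)-q(v_i^-)\big).\]
A martingale whose increments have bounded variance is $o(n^{0.6})$, by the martingale strong law. Summing thus gives
\begin{equation}\label{eq:SL}
S_n+KL_n\ge\sigma^2n-O(n^{0.6}).
\end{equation}
Since $\ell_i\le2\St(v_i)$ and there are finitely many strengths, $L_n=O(S_n)$. Hence $S_n=\Theta(n)$.

\smallskip\noindent{\bf Embedding in Brownian motion.}
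We generate the tosses from $Z$. Let $T_{n_0}=0$, let $T_{i+1}$ be the first time $t\ge T_i$ with $|Z(t)-Z(T_i)|=\St(v_i)$, and let $\varepsilon_i$ be the sign of this increment. If $\St(v_i)=0$, use an independent coin. Then $M_n=Z(T_n)$. The time $T_{i+1}-T_i$ has conditional mean $\St(v_i)^2$ and bounded conditional variance, so $T_n=S_n+o(n^{0.6})=\Theta(n)$.

Let $\chi(t)=\psi(t^2)+1/\psi(t^2)$. This function is non-decreasing, and $\chi(t)^2\le\psi(t^2)^2+3$, so $I(\chi)=\infty$. Take a large $t$ with $Z(t)<-\sqrt t\,\chi(t)$, and the $n$ with $T_n\le t<T_{n+1}$. Then $t=\Theta(n)$, so $t^2\ge n$ and $\chi(t)\ge\psi(n)+1/\psi(n)$. Moreover, $|Z(t)|\le\sqrt t\log t$ for all large $t$, so $\psi(n)\le2\log n$. As $|Z(t)-M_n|\le\St(v_n)$, Equation~\eqref{eq:EML} gives
\[E_n\le-\sqrt t\,\big(\psi(n)+1/\psi(n)\big)-L_n+O(1).\]
If $L_n\ge n^{0.6}$, then $Y_n\le-n^{0.6}+O(\sqrt n\log n)$. Otherwise \eqref{eq:SL} yields $\sqrt t\ge\sigma\sqrt n-O(n^{0.1})$, and then $Y_n\le-\sigma\sqrt n/(2\log n)+O(n^{0.1}\log n)$. Both bounds tend to $-\infty$.
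\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}, Part 2]
It suffices to show that after any path $\eta_0$, with any positive budget and for any $j$, Min can force a later time with $Y_n<-j$ and retain a positive budget. She then does so for $j=1,2,\dots$ in succession.

Let $R$ be the set of proper extensions of $\eta_0$ that end with $Y_n<-j$. Let $r_0$ be the indicator of $R$, and let $r_{m+1}$ equal $1$ on $R$ and $\Av r_m$ elsewhere. These functions increase to a limit $r\le1$, which satisfies $r=\Av r$ outside $R$. In $\RT(\G)$, let Min play as in Lemma~\ref{lem:as}, and let Max always choose an extension that minimizes $r$. Then $r$, stopped on reaching $R$, is a bounded supermartingale. By the lemma, $R$ is reached almost surely, so $r(\eta_0)=1$.

Choose $m$ such that $1-r_m(\eta_0)$ is less than Min's budget. The function that equals $1-r_{m-i}$ after $i$ further turns is a reserve until $R$ is reached. It would equal $1$ if $R$ were avoided for $m$ turns. By Lemma~\ref{lem:reserve}, Min reaches $R$ with a positive budget.
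\end{proof}

\subsection{An optimal Max strategy}
We construct a reserve that is large whenever $Y_n$ is small. For a path $\eta=v_0,\dots,v_n$, let
\[X_\theta(\eta)=\exp\Big(-\theta\big(E_n+u(v_n)\big)+\tfrac12\theta^2q(v_n)-n\big(\tfrac12\sigma^2\theta^2+K\theta^3\big)\Big).\]

\begin{lemma}\label{lem:exp}
There are $K,\theta_0>0$ such that every summable non-negative combination of functions $X_\theta$ with $0<\theta\le\theta_0$ is a reserve.
\end{lemma}
\begin{proof}
Let $\eta$ end in $v$. For all small $\theta$, the function $-u+\theta q/2$ attains its minimum on $N(v)$ at $v^+$ and its maximum at $v^-$. So the same two extensions of $\eta$ are extreme for every $X_\theta$, and $\Av$ is additive on such combinations. By \eqref{eq:pair},
\begin{align*}
\frac{X_\theta(\eta v^+)+X_\theta(\eta v^-)}{2X_\theta(\eta)}
&=e^{-\sigma^2\theta^2/2-K\theta^3}\cdot\frac12\sum_\pm e^{\mp\theta\St(v)+\theta^2(q(v^\pm)-q(v))/2}\\
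&=e^{-\sigma^2\theta^2/2-K\theta^3}\big(1+\tfrac12\sigma^2\theta^2+O(\theta^3)\big).
\end{align*}
The implied constant does not depend on $K$, so the ratio is at most $1$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}, Part 1]
The mixture and its estimate follow \cite[Section~3]{SMT19}. Replacing $\psi$ by $\min\{\psi,1+\log t\}$ keeps $I(\psi)$ finite and only decreases $Y_n$, so we assume $\psi(t)\le1+\log t$. Write $\psi_k=\psi(k)$. The integrand of $I(\psi)$ is decreasing, so $\sum_k\psi_ke^{-\psi_k^2/2}/k$ converges, and $\psi_k\to\infty$. Choose positive numbers $C_k$ that increase to infinity slowly enough that $a_k=C_k\psi_ke^{-\psi_k^2/2}/k$ is summable. Put
\[\theta_k=\frac{\psi_k}{\sigma\sqrt k},\qquad\beta=\sum_{k\ge k_0}a_kX_{\theta_k}.\]
For large $k_0$, all $\theta_k$ in the sum are at most $\theta_0$, and $\beta(v_0)$ is below Max's budget. By Lemmas~\ref{lem:reserve} and~\ref{lem:exp}, he guarantees $\beta<1$ forever. Explicitly, he bids $\frac12(\beta(\eta v^-)-\beta(\eta v^+))$ and moves to $v^+$.

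Fix $j$, and suppose that $Y_n\le j$ for a large $n$. Let $n-n/\psi_n\le k\le n$ and $s=\sqrt{n/k}$. Then $k\ge n/2$, and $0\le s-1\le(s^2-1)/2\le1/\psi_n$. Both $\theta_k$ and $n\theta_k^3$ are $o(1)$, so $X_{\theta_k}\ge\frac12\exp(s\psi_k\psi_n-s^2\psi_k^2/2)$. Hence
\[a_kX_{\theta_k}\ge\frac{C_k\psi_k}{2n}\exp\Big(s\psi_k(\psi_n-\psi_k)-\tfrac12(s-1)^2\psi_k^2\Big)\ge\frac{C_k\psi_k}{2n}e^{\psi_n-\psi_k-1/2}\ge\frac{C_k\psi_n}{4n},\]
where the last step uses $\psi_k(1+\psi_n-\psi_k)\ge\psi_n$. There are at least $n/\psi_n$ such $k$, so $\beta\ge C_{\lceil n/2\rceil}/4$. This exceeds $1$ for large $n$. Thus $Y_n>j$ from some time on, and this time does not depend on the play.
\end{proof}

\section{Finite-Duration Games}
Let $\G$ be strongly-connected and non-degenerate. The \emph{two-piece normal} distribution function $\Psi$ is given by
\[\Psi'(y)=\begin{cases}Ae^{-y^2/(2\sigma_-^2)}&y\le0,\\Ae^{-y^2/(2\sigma_+^2)}&y\ge0,\end{cases}\qquad\text{where }A=\frac{\sqrt{2/\pi}}{\sigma_-+\sigma_+}.\]
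We have $\Psi(0)=\sigma_-/(\sigma_-+\sigma_+)$. The function $\Psi$ is convex to the left of $0$ and concave to the right, and $\Psi''$ is Lipschitz with $\Psi''(0)=0$.

\begin{theorem}\label{thm:finite}
There is a constant $C$ such that for all $n\ge1$, $v\in V$, and $y\in\R$,
\[\big|\Th_n(v,cn+y\sqrt n)-\Psi(y)\big|\le Cn^{-1/3}.\]
Consequently, for every fixed $B\in(0,1)$,
\[\val_n(v,B)=cn+\Psi^{-1}(B)\sqrt n+O(n^{1/6}).\]
In the game $\HH$, both error terms are of the stated order, for $y=0$ and $B=3/5$.
\end{theorem}

The formula for $\val_n$ follows from the bound on $\Th_n$, because $\Psi'$ is positive and continuous. We again assume $c=0$. It suffices to prove
\begin{equation}\label{eq:upper}
\Th_n(v,k)\le\Psi(k/\sqrt n)+O(n^{-1/3}).
\end{equation}
Indeed, induction on \eqref{eq:rec} shows that $1-\Th_n(v,k)$ is at most the threshold $\Th_n(v,1-k)$ of $-\G$, and the distribution function of $-\G$ is $1-\Psi(-y)$. We prove \eqref{eq:upper} in Section~\ref{sec:upper}, and the claim on $\HH$ in Section~\ref{sec:tight}.

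\subsection{A sufficient budget for Max}\label{sec:upper}
Let $t$ be the number of remaining turns, and think of $z$ as the energy that Max still needs. We first show how a pair converts a smooth function of $(t,z)$ into an approximate solution of \eqref{eq:rec}. Given a pair $(u,q)$ and a function $\phi(t,z)$, let
\[\hat\phi(t,v,z)=\phi-u(v)\,\phi_z+\tfrac12\big(u(v)^2+q(v)\big)\phi_{zz}.\]

\begin{lemma}\label{lem:step}
For every pair, with variance $\sigma^2$, there is $\theta_1>0$ with the following property. Suppose that $\phi$ is $C^2$, and that $\phi_t$ and $\phi_{zz}$ are $J$-Lipschitz on $[t-1,t]\times[z-W,z+W]$. Suppose that at $(t,z)$ we have $|\phi_{zz}|\le\theta_1\phi_z$, where $\phi_{zz}\ge0$ for a lower pair and $\phi_{zz}\le0$ for an upper pair. Then
\[\Av\big[\hat\phi(t-1,\cdot\,,z-w(v))\big](v)=\hat\phi(t,v,z)-\big(\phi_t-\tfrac12\sigma^2\phi_{zz}\big)+O(J).\]
\end{lemma}
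\begin{proof}
Taylor expansion at $(t,z)$ gives, for $v'\in N(v)$,
\[\hat\phi(t-1,v',z-w(v))=\phi-\phi_t-\big(w(v)+u(v')\big)\phi_z+\tfrac12\Big(\big(w(v)+u(v')\big)^2+q(v')\Big)\phi_{zz}+O(J).\]
Omit the error term. For small $\theta_1$, the minimum over $v'$ is attained in $N^+(v)$ and the maximum in $N^-(v)$. Within these sets only $q(v')\phi_{zz}$ varies, so by the sign condition the extrema are attained at $v^+$ and $v^-$. Average these two values and use \eqref{eq:pair}.
\end{proof}

\noindent{\bf Two modes.}
Max uses the lower pair when he is ahead and the upper pair when he is behind. A change of pair costs a bounded amount of energy, so we let the two modes overlap in a band of width $t^{1/3}$. We make the slope of the lower mode slightly larger, so that crossing the band pays for the change.

Let $F_-=\Psi$. Let $F_+$ equal $\Psi$ on $[0,\infty)$ and the tangent $\Psi(0)+Ax$ on $(-\infty,0]$; thus $F_+$ is concave. Put $\nu=\Psi(0)/A$. The ratio $\Psi/\Psi'$ is increasing on $(-\infty,0]$, so $\Psi\le\nu\Psi'$ there. We will choose a constant $D>0$ depending only on $\G$. Put $\kappa=2D$ and $M=3\kappa\nu+6$, and define
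\begin{align*}
\xi=\xi_+&=\frac{z+Mt^{1/6}}{\sqrt t},&\phi^+&=F_+(\xi_+),\\
\xi_-&=\xi-\kappa\nu t^{-1/3}+Dt^{-1/2},&\phi^-&=(1+\kappa t^{-1/3})\,F_-(\xi_-).
\end{align*}
We form $\hat\phi^-$ with the lower pair and $\hat\phi^+$ with the upper pair. Mode $-$ is \emph{admissible} at $(t,z)$ if $\xi\le0$, and mode $+$ is admissible if $\xi\ge-t^{-1/6}$. Throughout, $n$ is large and $t_0\le t\le n$, where $t_0=\lceil n^{1/6}\rceil$. In particular, any fixed power of $\log n$ is negligible compared with any positive power of $t$.

\begin{lemma}\label{lem:switch}
For a suitable $D$ and all $v$, we have $\hat\phi^+\le\hat\phi^-$ when $0\le\xi\le t^{-1/6}$, and $\hat\phi^-\le\hat\phi^+$ when $-2t^{-1/6}\le\xi\le-t^{-1/6}$.
\end{lemma}
\begin{proof}
Let $|\xi|\le2t^{-1/6}$, so that $|\xi_-|\le3t^{-1/6}$. We have $F_\pm(x)=\Psi(0)+Ax+O(|x|^3)$ and $\hat\phi^\pm-\phi^\pm=O(t^{-1/2})$. In the expansion of $\phi^-$, the terms $\kappa t^{-1/3}\Psi(0)$ and $-A\kappa\nu t^{-1/3}$ cancel. We obtain
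\[\frac{\sqrt t}{A}\big(\hat\phi^--\hat\phi^+\big)=D+\kappa t^{1/6}\xi+O(1).\]
Here the error terms that involve $D$ or $\kappa$ are $o(1)$, so for large $n$ the error is bounded by a constant that depends only on $\G$. Let $D$ be this constant. Both claims follow, as $\kappa=2D$.
\end{proof}

\begin{lemma}\label{lem:mode}
If $t>t_0$ and mode $s$ is admissible at $(t,z)$, then
\[\Av\big[\hat\phi^s(t-1,\cdot\,,z-w(v))\big](v)\le\hat\phi^s(t,v,z)+n^{-2}.\]
\end{lemma}
\begin{proof}
If $|\xi|>\log n$, then the Gaussian tails put all the values involved within $n^{-3}$ of the same constant, $0$ or $1$. So let $|\xi|\le\log n$, and write $F'=F_s'(\xi_s)$.

We check the hypotheses of Lemma~\ref{lem:step}. In mode $-$ we have $\xi_-<0$, so the sign condition holds in both modes. Also $|\phi^s_{zz}|/\phi^s_z=O(t^{-1/2}\log n)$. On the box in that lemma, $F_s'(\xi_s)$ changes by a bounded factor. The second and third derivatives of $F_s$ are $O(F'\log n)$ and $O(F'\log^2n)$ there, and in mode $-$ the function $F_-$ itself is $O(F')$. Differentiating $\phi^s$ shows that we may take $J=O(t^{-3/2}F'\log^3n)$.

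It remains to show that $\phi^s_t-\frac12\sigma_s^2\phi^s_{zz}\ge t^{-4/3}F'$, since this dominates $J$. We have $\sigma_+^2F_+''(x)\le-xF_+'(x)$ for all $x$, and $\partial_t\xi=-\xi/(2t)+\frac M6t^{-4/3}$. Therefore
\[\phi^+_t-\tfrac12\sigma_+^2\phi^+_{zz}\ge\tfrac M6\,t^{-4/3}F'\ge t^{-4/3}F'.\]
In mode $-$ we have $\sigma_-^2F_-''(\xi_-)=-\xi_-F'$ and $\partial_t\xi_-=-\xi_-/(2t)+\frac{M-\kappa\nu}6t^{-4/3}$. Using $F_-(\xi_-)\le\nu F'$, we get
\[\phi^-_t-\tfrac12\sigma_-^2\phi^-_{zz}\ge\Big(\frac{M-\kappa\nu}6-\frac{\kappa\nu}3\Big)t^{-4/3}F'=t^{-4/3}F'.\qedhere\]
\end{proof}

\noindent{\bf The invariant.}
Let $z_0=(W+1)t_0$. We prove by induction on $t$ that, whenever $s$ is admissible at $(t,z)$,
\begin{equation}\label{eq:inv}
\Th_t(v,z-z_0)\le\hat\phi^s(t,v,z)+(t-t_0+1)n^{-2}.
\end{equation}
Let $t=t_0$. If $z>t_0$, then $\xi>\log n$ and $\hat\phi^s\ge1-n^{-2}$. If $z\le t_0$, then the left-hand side is $0$, because every path has energy at least $-Wt_0$. We then need $\hat\phi^s\ge-n^{-2}$. This is clear for $|\xi|>\log n$. For $|\xi|\le\log n$ it holds because $\phi^s=\Omega(F'/\log n)$, whereas $\hat\phi^s-\phi^s=O(t^{-1/2}F')$.

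Let $t>t_0$, and let $s$ be admissible at $(t,z)$. If $s$ is admissible at $(t-1,z-w(v))$, then \eqref{eq:inv} holds at this point for mode $s$ and every vertex. If it is not, then since $\xi\sqrt t$ changes by $O(1)$ in one turn, the point lies in the corresponding interval of Lemma~\ref{lem:switch}. There the other mode is admissible and its function is no larger, so the inequality in \eqref{eq:inv} again holds for mode $s$. Now apply $\Av$, and use \eqref{eq:rec} and Lemma~\ref{lem:mode}. This completes the induction.

Finally, take $t=n$ and $z=k+z_0$, and let $s$ be the sign of $\xi$. Then $\xi=k/\sqrt n+O(n^{-1/3})$ and $\hat\phi^s=\Psi(\xi)+O(n^{-1/3})$, uniformly in $k$. This proves \eqref{eq:upper}.

\subsection{The error term is optimal}\label{sec:tight}
By Example~\ref{ex:Hpairs}, the game $\HH$ has $c=0$ and $\Psi(0)=3/5$. The following lemma thus completes the proof of Theorem~\ref{thm:finite}.

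\begin{lemma}\label{lem:tight}
There is $\gamma'>0$ such that in $\HH$, for all $v$ and all large $n$, we have $\Th_n(v,\gamma'n^{1/6})\le\frac35-\gamma'n^{-1/3}$.
\end{lemma}
\begin{proof}
Let $s_a=2$ and $s_b=3$. For a side $i$, let $j$ denote the other side. The threshold $\Th_{t+1}(v,k)$ depends only on the side $i$ of $v$ and on $z=k-w(v)$; denote it by $U_t(i,z)$. Then $U_0(i,z)$ is the indicator of $z>0$, and $U_t(i,z)$ is the average of the largest and the smallest of
\[U_{t-1}(i,z-s_i),\qquad U_{t-1}(i,z+s_i),\qquad U_{t-1}(j,z+s_i-1).\]

Let $d=\gamma n^{-1/6}$ for a small constant $\gamma>0$, and put $x_a=-d$ and $x_b=d$. Let $F_i$ be the distribution function whose density is proportional to the continuous function
\[p_i(x)=\begin{cases}\exp(-x^2/18)&x\le x_i,\\\exp(-x^2/8+5d^2/72)&x\ge x_i.\end{cases}\]
The following hold, with absolute implied constants:
\begin{enumerate}
\item[(i)] $s_i^2F_i''(x)\le-xF_i'(x)$ for $x\ne x_i$;
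\item[(ii)] $F_i(0)=\frac35-\frac1{60}d^2+O(d^3)$;
\item[(iii)] $|F_a(x)-F_b(x)|=O(d^3)\,F_i'(x)$ for all $x$.
\end{enumerate}
For (i), equality holds on one side of $x_i$. On the other side the claim reads $-9x/4\le-x$ with $x>0$ for $i=b$, and $-4x/9\le-x$ with $x<0$ for $i=a$. For (ii), the masses of $p_i$ on the two half-lines are $3\sqrt{\pi/2}$ and $2\sqrt{\pi/2}\,e^{5d^2/72}$, up to $O(d^3)$. For (iii), the difference $p_a-p_b$ is $O(d^2)$ and vanishes outside $[-d,d]$. This gives the claim on $[-d,d]$. For $x\le-d$ we have $F_a/F_b=1+O(d^3)$ and $F_i=O(F_i')$, and for $x\ge d$ the same holds with $1-F_i$ in place of $F_i$.

Now let $t_0=\lceil n^{1/10}\rceil$, $\xi=(z+t^{1/10})/\sqrt t$, and $\phi_i(t,z)=F_i(\xi)$. We claim that for $t_0\le t\le n$,
\[U_t(i,z-4t_0)\le\phi_i(t,z)+(t-t_0+1)n^{-2}.\]
For $t=t_0$, the left-hand side is $0$ if $z\le t_0$, and $\phi_i\ge1-n^{-2}$ otherwise. As before, the induction step is immediate if $|\xi|>\log n$. Let $|\xi|\le\log n$ and $F'=F_i'(\xi)$. By (iii),
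\[\phi_j(t-1,z+s_i-1)\le\phi_i(t-1,z+s_i-1)+O(\gamma^3n^{-1/2})F'\le\phi_i(t-1,z+s_i),\]
since one unit of $z$ adds at least $F'/(2\sqrt n)$ to $\phi_i$, and $\gamma$ is small. So $\phi_i(t-1,z+s_i)$ is the largest of the three values, and the smallest is $\phi_i(t-1,z-s_i)$ or less. By (i),
\[\tfrac12\sum_\pm\phi_i(t-1,z\pm s_i)-\phi_i(t-1,z)\le\Big(-\frac{\xi}{2t}+O(t^{-3/2}\log^2n)\Big)F'.\]
On the other hand,
\[\phi_i(t,z)-\phi_i(t-1,z)=\Big(-\frac{\xi}{2t}+\frac{t^{-7/5}}{10}+O(t^{-2}\log^3n)\Big)F'.\]
The second quantity is larger, which proves the claim. Taking $t=n-1$ and using (ii), we find that for $k\ge0$,
\[\Th_n(v,k)\le\tfrac35-\tfrac1{60}\gamma^2n^{-1/3}+O(k/\sqrt n)+O(n^{-2/5}).\]
The lemma follows for small $\gamma'$.
\end{proof}

\subsection{Remarks}
\subsubsection{Exponentially small budgets}
A fixed budget affects only the $\sqrt n$ term. We also determine the first-order term when the budget is exponentially small. Lemma~\ref{lem:eigen}, applied to $-\G$, gives for each $\theta>0$ a number $\lambda(\theta)$ and a function $h_\theta>0$ with
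\[e^{\lambda(\theta)}h_\theta=e^{-\theta w}\Av h_\theta,\qquad|\lambda(\theta)|\le\theta W,\qquad\log(\max h_\theta/\min h_\theta)=O(\theta).\]
We put $\lambda(0)=0$ and $h_0=1$.

\begin{theorem}
Let $\G$ be strongly-connected and let $\alpha>0$. Then $\val_n(v,e^{-\alpha n})/n$ converges to
\[x^*=\sup_{\theta>0}\frac{-\alpha-\lambda(\theta)}{\theta}.\]
\end{theorem}
\begin{proof}
For $b>0$, the function $\beta=b\,e^{-\theta E_k-k\lambda(\theta)}h_\theta(v_k)/h_\theta(v_0)$ on paths $v_0,\dots,v_k$ satisfies $\beta=\Av\beta$. With $b=e^{-\alpha n}/2$, Max guarantees $\beta<1$. For fixed $\theta$ this means $E_n\ge n(-\alpha-\lambda(\theta))/\theta-O(1)$, which gives the lower bound.

For the upper bound, Min chooses $\theta$ adaptively, as in Blackwell's approachability theorem \cite{Bla56}. Let $\mu$ be the least mean weight of a cycle. Following neighbors that maximize $h_\theta$ leads to a cycle, along which the eigenvalue equation gives $\lambda(\theta)\le-\theta\mu$. Hence $x^*\ge\mu$.

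Min plays in blocks of $m=\lceil n^{2/5}\rceil$ turns. She maintains a strict upper bound $b$ on Max's budget, initially $2e^{-\alpha n}$. At time $k$, let $x=E_k-kx^*$ and $y=\log b+\alpha(n-k)$, and let $x_+,y_+$ be their positive parts. Put $\Lambda=n^{1/5}$. Provided that $b\le2^{-m}$, she plays the next block as follows; $\Delta$ denotes the change over the block.
\begin{itemize}
\item If $x_+\le\Lambda y_+$, she takes $\theta=x_+/y_+$, or $\theta=0$ if $y_+=0$, and restarts $\beta$ from the current vertex and the current $b$. Since $\beta$ at most doubles in a turn, $1-\beta$ is a reserve during the block. The final value of $\beta$ is the new $b$. As $-\alpha-\lambda(\theta)\le\theta x^*$, we get $\Delta y+\theta\Delta x\le O(\Lambda)$.
\item Otherwise, she bids $b,2b,\dots,2^{m-1}b$, wins every bidding, and moves to and around a cycle of mean $\mu$. The new bound is $2^mb$. Thus $\Delta x\le O(1)$ and $\Delta y\le m$.
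\end{itemize}
Let $\rho^2=x_+^2+y_+^2$. In both cases $x_+\Delta x+y_+\Delta y\le O(\Lambda\rho)$ and $|\Delta x|+|\Delta y|=O(m\Lambda)$. So a block increases $\rho^2$ by at most $O(n^{1/5}\rho+n^{6/5})$. There are at most $n^{3/5}$ blocks, hence $\rho=O(n^{0.9})$ throughout. In particular, $b\le2^{-m}$ holds as long as $\alpha(n-k)\ge n^{0.95}$. The remaining turns change the energy by $o(n)$, so $E_n\le nx^*+o(n)$.
\end{proof}

\subsubsection{Computing the variances}
\begin{proposition}
The variances of a strongly-connected non-degenerate game are rational. Deciding whether $\sigma_-^2$, or $\sigma_+^2$, is at least a given rational number is in NP and coNP.
\end{proposition}
\begin{proof}
A pair, given together with $c$ and its variance, can be verified in polynomial time, and all lower pairs have the same variance. So by symmetry it suffices to find a rational lower pair of polynomial size.

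Let $(u,q)$ be a lower pair. The potentials with the same sets $N^\pm$ as $u$, together with $c$, are the solutions of a rational system of linear equations and strict inequalities. Choose a solution $u'$ of polynomial size. Consider the stochastic games that $u$ and $u'$ define, as described after Definition~\ref{def:pair}. They have the same moves. Under any two positional strategies, $u-u'$ is harmonic for the resulting Markov chain, and hence constant on each recurrent class. So the strengths of $u$ and $u'$ agree on these classes. Since positional optimal strategies exist, both games have value $\sigma_-^2$ at every vertex.

By Kohlberg's theorem \cite{Koh80}, a non-expansive piecewise-affine map $T$ on $\R^V$ has vectors $q',g$ with $T(q'+tg)=q'+(t+1)g$ for all $t\ge0$. For the optimality operator of the game of $u'$, the vector $g$ is the vector of values, which is constant. Thus $(u',q')$ is a lower pair. Once the neighbors $v^\pm$ are fixed, the conditions on $q'$ and the variance form a rational linear program, which has a solution of polynomial size.
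\end{proof}

\section{Discussion and Future Directions}
We refined the solution of mean-payoff Richman games in \cite{AHC19} from a law of large numbers to an integral test and a central limit theorem with an optimal error term. No assumption on the structure of optimal play is needed. In the infinite-duration game, the budgets remain irrelevant even at the precision of the integral test. At a fixed horizon, a budget selects a quantile of a two-piece normal distribution.

Several questions remain. We do not know whether $(\val_n(v,B)-cn-\Psi^{-1}(B)\sqrt n)/n^{1/6}$ converges in every game. The analysis of $\HH$ suggests that such a limit would depend on the cost of moving between potentials. It would also be interesting to have a single formula that covers all budgets between the constant and the exponentially small ones. Finally, our optimal Max strategy keeps track of both time and energy, and we do not know which guarantees are possible for strategies that see only the current vertex and budget.

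\small
\begin{thebibliography}{99}
\bibitem{AAE26} S.~Almagor, G.~Avni, and J.~Ewaied. Analyzing the interaction of optimal strategies in mean-payoff bidding games. arXiv:2608.07383, 2026.
\bibitem{AHGKM26} A.~Asadi, T.~A. Henzinger, E.~K. Goharshady, P.~Kebis, and K.~Mallik. Generalized bidding games: Where bidding and stochastic games meet. arXiv:2606.29420, 2026.
\bibitem{AHC19} G.~Avni, T.~A. Henzinger, and V.~Chonev. Infinite-duration bidding games. \emph{J. ACM}, 66(4), 2019. arXiv:1705.01433.
\bibitem{AHI18} G.~Avni, T.~A. Henzinger, and R.~Ibsen-Jensen. Infinite-duration poorman-bidding games. In \emph{Proc. WINE}, 2018.
\bibitem{AHZ19} G.~Avni, T.~A. Henzinger, and {\DJ}.~\v{Z}ikeli\'c. Bidding mechanisms in graph games. In \emph{Proc. MFCS}, 2019.
\bibitem{AJZ21} G.~Avni, I.~Jecker, and {\DJ}.~\v{Z}ikeli\'c. Infinite-duration all-pay bidding games. In \emph{Proc. SODA}, 2021.
\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6, 1956.
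\bibitem{CEZ23} Z.~Chen, L.~G. Epstein, and G.~Zhang. A central limit theorem, loss aversion and multi-armed bandits. \emph{J. Econ. Theory}, 2023. arXiv:2106.05472.
\bibitem{Dix91} A.~Dixit. Analytical approximations in models of hysteresis. \emph{Rev. Econ. Stud.}, 58, 1991.
\bibitem{GG04} S.~Gaubert and J.~Gunawardena. The Perron--Frobenius theorem for homogeneous, monotone functions. \emph{Trans. Amer. Math. Soc.}, 356, 2004.
\bibitem{HM72} R.~A. Howard and J.~E. Matheson. Risk-sensitive Markov decision processes. \emph{Management Sci.}, 18, 1972.
\bibitem{IM65} K.~It\^o and H.~P. McKean. \emph{Diffusion Processes and Their Sample Paths}. Springer, 1965.
\bibitem{JJS75} N.~C. Jain, K.~Jogdeo, and W.~F. Stout. Upper and lower functions for martingales and mixing processes. \emph{Ann. Probab.}, 3, 1975.
\bibitem{KW78} J.~Keilson and J.~A. Wellner. Oscillating Brownian motion. \emph{J. Appl. Probab.}, 15, 1978.
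\bibitem{Koh80} E.~Kohlberg. Invariant half-lines of nonexpansive piecewise-linear transformations. \emph{Math. Oper. Res.}, 5, 1980.
\bibitem{LLPSU99} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman. Combinatorial games under auction play. \emph{Games Econ. Behav.}, 27, 1999.
\bibitem{LLPU96} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman. Richman games. In \emph{Games of No Chance}, 1996.
\bibitem{Man71} P.~Mandl. On the variance in controlled Markov chains. \emph{Kybernetika}, 7, 1971.
\bibitem{McN83} J.~M. McNamara. Optimal control of the diffusion coefficient of a simple diffusion process. \emph{Math. Oper. Res.}, 8, 1983.
\bibitem{RS70} H.~Robbins and D.~Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.}, 41, 1970.
\bibitem{SMT19} T.~Sasai, K.~Miyabe, and A.~Takemura. Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for self-normalized martingales: A game-theoretic approach. \emph{Ann. Probab.}, 47, 2019. arXiv:1504.06398.
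\bibitem{SCM24} B.~Sayedana, P.~E. Caines, and A.~Mahajan. Concentration of cumulative reward in Markov decision processes. arXiv:2411.18551, 2024.
\end{thebibliography}
\end{document}
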